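\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\hP{\widehat{P}}

\title{On the number of triangles in graphs without the suspension of a path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The suspension $\hP_k$ of the $k$-vertex path is obtained by joining a new vertex to every vertex of the path. Mubayi and Mukherjee conjectured that for $k\ge4$ the largest number of triangles in an $n$-vertex $\hP_k$-free graph is $\lfloor\frac{k-2}{2}\rfloor\frac{n^2}{8}+o(n^2)$. We prove this conjecture, together with an exact result for sufficiently large $n$. We also improve the upper bound in Gallai's problem on triangles in wheel-free graphs.
\end{abstract}

\section{Introduction}

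For graphs $H$ and $F$, the \textit{generalized Tur\'an number} $\ex(n,H,F)$ is the largest number of copies of $H$ in an $n$-vertex graph with no subgraph isomorphic to $F$. The case $H=K_2$ is the classical Tur\'an problem. The systematic study of the general function was started by Alon and Shikhelman \cite{AS}. They determined the asymptotics of $\ex(n,K_3,F)$ for every $F$ of chromatic number at least four. For 3-chromatic $F$, even the order of magnitude is unknown in general.

The \textit{suspension} $\widehat F$ of $F$ consists of $F$ and a new vertex adjacent to every vertex of $F$. Thus a graph is $\widehat F$-free exactly when no neighborhood contains $F$. The suspension of a matching is a friendship graph. Forbidding it leaves only linearly many triangles \cite{AS}, and the maximum was found by Zhu, Chen, Gerbner, Gy\H ori and Hama Karim \cite{ZCGGH}.

Let $P_k$ be the path on $k$ vertices. Mubayi and Mukherjee \cite{MM} showed that $\ex(n,K_3,\hP_k)$ is quadratic for $k\ge4$, and conjectured that
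\begin{equation}\label{conj}
\ex(n,K_3,\hP_k)=\left\lfloor\frac{k-2}{2}\right\rfloor\frac{n^2}{8}+o(n^2).
\end{equation}
They proved this for $k=4,5,6$ with the help of the triangle removal lemma. For $k=4$, the exact value $\lfloor n^2/8\rfloor$ was obtained by Gerbner \cite{Ge} for large $n$ and by Mukherjee \cite{Mu} for $n\ge8$. Hei, Hou and Ma \cite{HHM} showed that the same formula holds for $k=5$ and large $n$. As far as we know, (\ref{conj}) was open for every $k\ge7$, and no exact result was known for $k\ge6$.

We prove the conjecture for every $k$, in an exact form. We write $e(G)$ and $t(G)$ for the number of edges and triangles of $G$.

\begin{thm}\label{main}
Let $k\ge4$ and $s=\lfloor (k-2)/2\rfloor$. If $n$ is sufficiently large, then
\[
\ex(n,K_3,\hP_k)=\max_H\big\{(n-|V(H)|)\,e(H)+t(H)\big\},
\]
where $H$ ranges over the $P_k$-free graphs with at most $n$ vertices and maximum degree at most $s$. In particular,
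\[
\ex(n,K_3,\hP_k)=\frac{s}{8}n^2+\frac{s(s-1)}{12}n+O(1).
\]
\end{thm}

Our approach comes from the work of Cheng, Gerbner, Hama Karim and Zhou \cite{CGHZ} on the 3-uniform expansion of the friendship graph. They sort pairs of vertices into light and heavy ones according to their codegree, and count triples through their light pairs. If many triples are left over by this count, then many of them meet at one vertex, where they can be assembled into the forbidden configuration. (An earlier codegree count of this type is due to Frankl and F\"uredi \cite{FF}.) We apply this scheme to the triangles of a graph. Here the required inequality can fail for individual triangles, so we average it over connected groups of light edges at a vertex.

In Section \ref{concl} we use the same method for a problem of Gallai. We show that a large graph without wheels has at most $n^2/7.12$ triangles, improving the bound $n^2/7.02+O(n)$ of F\"uredi, Goemans and Kleitman \cite{FGK}.

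\section{Preliminaries}

The \textit{link graph} $L_v$ of a vertex $v$ is the subgraph induced by its neighborhood $N(v)$. The \textit{codegree} $d(vx)$ of an edge $vx$ is the number of triangles containing it, which is the degree of $x$ in $L_v$.

We rely on three classical results. By the Erd\H os--Gallai theorem \cite{EG}, an $m$-vertex $P_\ell$-free graph has at most $(\ell-2)m/2$ edges. By the triangle removal lemma \cite{RS}, in an $n$-vertex graph with $o(n^3)$ triangles there is a set of $o(n^2)$ edges containing an edge of each triangle. Finally, let $F$ be 3-chromatic. Then an $n$-vertex $F$-free graph has at most $n^2/4+o(n^2)$ edges by the Erd\H os--Stone theorem \cite{ES}. If it has at least $n^2/4-o(n^2)$ edges, then it can be made bipartite by deleting $o(n^2)$ edges, by the Erd\H os--Simonovits stability theorem \cite{Si}.

Our first lemma separates the light edges from the heavy ones.

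\begin{lemma}\label{split}
Fix $\varepsilon,C>0$ and a positive function $g$ on the positive integers. Let $n$ be sufficiently large and let $G$ be an $n$-vertex graph with $t(G)\le Cn^2$. Then there are an integer $q\ge2$, a spanning subgraph $G'$ with $t(G')\ge t(G)-\varepsilon n^2$, and a partition of $E(G')$ into \emph{light} and \emph{heavy} edges such that
\begin{itemize}
\item every light edge has codegree at most $q$,
\item there are at most $\varepsilon n^2/g(q)$ heavy edges,
\item no triangle consists of three light edges.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof]
Let $M=\lceil 6C/\varepsilon\rceil$, $q_0=2$ and $q_{i+1}=q_i+\lceil 3Cg(q_i)/\varepsilon\rceil$. The codegrees in $G$ add up to at most $3Cn^2$. Hence for some $i<M$, the codegrees that lie in $(q_i,q_{i+1}]$ add up to at most $\varepsilon n^2/2$. Delete the corresponding edges and put $q=q_i$. Call a remaining edge light if its codegree in $G$ is at most $q$, and heavy otherwise. There are at most $3Cn^2/q_{i+1}\le\varepsilon n^2/g(q)$ heavy edges.

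By the removal lemma, some set of at most $\varepsilon n^2/(2q_M)$ edges contains an edge of each triangle. Delete the light edges of this set. This destroys at most $\varepsilon n^2/2$ further triangles, including all those with three light edges.
\end{proof}

The next lemma can be derived from a theorem of Fan \cite{Fa} on long paths between two given vertices. We include a direct proof.

\begin{lemma}\label{rooted}
Let $u$ be a vertex of a connected graph $J$. If every path starting at $u$ has at most $\ell$ edges, then $\sum_{x\ne u}d_J(x)\le\ell(|V(J)|-1)$.
\end{lemma}

\begin{proof}[\bf Proof]
We use induction on $|V(J)|$, the case of one vertex being trivial. Let $C$ be a component of $J-u$, let $m$ be its order, and let $N$ be the set of neighbors of $u$ in $C$. Let $w$ be an endpoint of a longest path in $J[N]$. This path has at most $\ell$ vertices, since $u$ can be added to it. Thus $w$ has at most $\ell-1$ neighbors in $N$, and $d_C(w)\le\ell-1+m-|N|$. Every path in $C$ starting at $w$ has at most $\ell-1$ edges, so by induction
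\[
\sum_{x\in C}d_J(x)=|N|+d_C(w)+\sum_{x\in C-w}d_C(x)\le \ell-1+m+(\ell-1)(m-1)=\ell m.
\]
Summing over the components gives the statement.
\end{proof}

Let $s\ge 1$, let $L$ be a graph and let $U\subseteq V(L)$. For a component $C$ of $L-U$, we denote by $U(C)$ the set of vertices of $U$ with a neighbor in $C$. We call $C$ \textit{overloaded} if $\sum_{x\in C}d_L(x)>s|C|$. We call $C$ \textit{bad} if $|U(C)|>s$, or if $C$ is overloaded and $U(C)\ne\emptyset$.

\begin{lemma}\label{bad}
If $L$ is $P_{2s+3}$-free, then $L-U$ has at most $c_s|U|$ bad components, where $c_s=(s+1)(2^s+s)$.
\end{lemma}

\begin{proof}[\bf Proof]
For a bad component $C$, let $S(C)=U(C)$ if $|U(C)|\le s$, and let $S(C)$ be an $(s+1)$-subset of $U(C)$ otherwise. Put $h=|S(C)|$. We first show that every $u\in S(C)$ starts a path that continues with at least $s+2-h$ vertices of $C$. This is obvious if $h=s+1$. If $h\le s$, then $C$ is overloaded. In the connected graph $L[C\cup\{u\}]$, the vertices of $C$ have average degree greater than $s-(h-1)$, so Lemma \ref{rooted} gives the path.

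Suppose that $s+2$ bad components have the same set $S(C)=\{u_1,\dots,u_h\}$. We use $h-1$ of them to connect $u_i$ to $u_{i+1}$ for $i<h$, and two others to attach paths as above to $u_1$ and $u_h$. The resulting path has at least
\[
h+(h-1)+2(s+2-h)=2s+3
\]
vertices, a contradiction. It is therefore enough to show that there are at most $(2^s+s)|U|$ distinct sets $S(C)$.

Suppose there are more. As long as some vertex lies in at least one and at most $2^s+s$ of the sets, discard the sets containing it. We end with a non-empty family in which each covered vertex is in more than $2^s+s$ members. We choose distinct vertices $u_1,\dots,u_{s+2}$ and distinct members $S_1,\dots,S_{s+1}$ with $u_j,u_{j+1}\in S_j$ greedily. This is possible, since in step $j\le s+1$ at most $s$ members have been used, and at most $2^s$ members containing $u_j$ lie inside $\{u_1,\dots,u_j\}$. The sets $S_j$ belong to distinct components. Connecting $u_j$ to $u_{j+1}$ through the component of $S_j$ gives a path with at least $2s+3$ vertices, a contradiction.
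\end{proof}

\section{Proof of Theorem \ref{main}}

Throughout this section $k$ is fixed, so $k\in\{2s+2,2s+3\}$, and $f(n)$ denotes the maximum in Theorem \ref{main}. The constants hidden in the $O$-notation depend only on $k$.

\begin{proof}[\bf Proof of Theorem \ref{main}]
We begin with the construction. Take a graph $H$ as in the statement and join it completely to an independent set $I$ of $n-|V(H)|$ vertices. This graph has $|I|e(H)+t(H)$ triangles. The link graph of a vertex of $I$ is $H$. In the link graph of a vertex $v$ of $H$, the at most $s$ neighbors of $v$ in $H$ cover every edge, so each path has at most $2s+1<k$ vertices. Hence $\ex(n,K_3,\hP_k)\ge f(n)$.

If $H$ has $m$ vertices, then $e(H)\le sm/2$ and $t(H)\le\binom s2m/3$, with equality if $H$ is a disjoint union of copies of $K_{s+1}$. Thus
\begin{equation}\label{quad}
(n-m)e(H)+t(H)\le\frac s2\,m\Big(n-m+\frac{s-1}{3}\Big),
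\end{equation}
and equality is possible whenever $s+1$ divides $m$. The right-hand side is largest at $m=n/2+(s-1)/6$, and moving $m$ by $O(1)$ from there changes it by $O(1)$. Consequently
\begin{equation}\label{fn}
f(n)=\frac s8n^2+\frac{s(s-1)}{12}n+O(1).
\end{equation}

We turn to the upper bound. Let $G$ be an $n$-vertex $\hP_k$-free graph. By the Erd\H os--Gallai theorem,
\begin{equation}\label{sparse}
\text{any $m$ vertices of a link graph span at most $(s+1/2)m$ edges.}
\end{equation}
In particular, $t(G)\le sn^2$.

\begin{clm}\label{count}
$t(G)\le\frac s2e(G)+o(n^2)$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Fix $\varepsilon>0$ and apply Lemma \ref{split} with $g(q)=q^{4s+5}$. In this proof, link graphs and codegrees are taken in $G'$. Let $h\le\varepsilon n^2/q^{4s+5}$ be the number of heavy edges, and let $U_v$ be the set of vertices joined to $v$ by a heavy edge. We call the components of $L_v-U_v$ the \textit{clusters of $v$}. A cluster is connected, $P_{2s+3}$-free and has maximum degree at most $q$, so it has at most $Q=q^{2s+2}$ vertices. By Lemma \ref{bad}, the total number of bad clusters is at most $2c_sh$.

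Consider an overloaded cluster $C$ of $v$ that is not bad. Then $C$ has no neighbor in $U_v$, and $d(vx)>s$ for some $x\in C$. Every common neighbor $y$ of $v$ and $x$ lies in $C$. The edges $vx$ and $vy$ are light, so $xy$ is heavy. This means that in $L_x$ the vertex $v$ has more than $s$ neighbors in $U_x$, hence $v$ lies in a bad cluster of $x$. There are at most $2c_shQ$ such pairs $(v,x)$, and the pair determines $C$.

Thus there are at most $4c_shQ$ overloaded clusters. Each contributes at most $qQ$ to the following sum, while any other cluster $C$ contributes at most $s|C|$. We obtain
\[
\sum_v\ \sum_{x:\,vx\text{ is light}}d(vx)\le 2s\,e(G)+4c_shqQ^2\le 2s\,e(G)+4c_s\varepsilon n^2.
\]
A triangle with exactly one heavy edge is counted four times on the left. Any other triangle of $G'$ has two heavy edges at some vertex $v$, so it corresponds to an edge inside $U_v$. By (\ref{sparse}) there are at most $(2s+1)h$ such triangles. Altogether $t(G)\le\frac s2e(G)+(c_s+2s+2)\varepsilon n^2$.
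\end{proof}

Since $\hP_k$ is 3-chromatic, Claim \ref{count} and the Erd\H os--Stone theorem already prove (\ref{conj}). For the exact result, choose constants $\alpha,\beta,\delta>0$ in this order, each sufficiently small in terms of $k$ and the earlier ones. Call a vertex set $X$ \textit{removable} if $1\le|X|\le\beta n$ and $X$ meets at most $s(1/4-\beta)n|X|$ triangles. Assume for now that
\begin{equation}\label{assume}
n\ge n_0,\qquad t(G)\ge f(n),\qquad\text{and $G$ has no removable set,}
\end{equation}
where $n_0$ is sufficiently large. We will show that $t(G)=f(n)$.

By Claim \ref{count} we have $e(G)\ge n^2/4-o(n^2)$. Let $A,B$ be the parts of a maximum cut of $G$. By the stability theorem, $|A|,|B|\le(1/2+\delta)n$, and at most $\delta n^2$ pairs between $A$ and $B$ are non-edges. We call the edges inside the parts \textit{inner} edges and the other edges \textit{cross} edges, and use the same words for neighbors. Let $d^*(v)$ be the number of cross neighbors of $v$. As $\{v\}$ is not removable, (\ref{sparse}) shows that $v$ has degree at least $n/7$. The cut is maximum, so $d^*(v)\ge n/14$.

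A vertex is \textit{typical} if it has at most $\alpha n$ non-neighbors in the opposite part. The set $W$ of the other vertices has size at most $2\delta n/\alpha$.

\begin{clm}\label{typical}
Every vertex has $O(1)$ typical inner neighbors. The graph formed by the typical vertices and the inner edges between them is $P_k$-free and has maximum degree at most $s$. In particular, its components have $O(1)$ vertices.
\end{clm}

\begin{proof}[\bf Proof of Claim]
A typical inner neighbor of $v$ is adjacent to at least $n/15$ cross neighbors of $v$, so the first statement follows from (\ref{sparse}). Any set of at most $k$ typical vertices in one part has at least $n/3$ common cross neighbors. Hence there is no $P_k$ on typical vertices of one part. Moreover, if a typical vertex had $s+1$ typical inner neighbors, then its link graph would contain $K_{s+1,s+2}$, and thus $P_{2s+3}$.
\end{proof}

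\begin{clm}\label{empty}
$W=\emptyset$.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Suppose not, and let $X$ be the set of vertices reachable from $W$ along inner edges, including $W$ itself. By Claim \ref{typical}, $|X|\le c|W|$, where $c$ depends only on $k$. In particular, $|X|\le 2c\delta n/\alpha\le\beta n$.

For $v\in X$, apply Lemma \ref{bad} to $L_v$ with $U=N(v)\cap X$. The vertices of $L_v-U$ are typical cross neighbors of $v$. Hence the components of $L_v-U$ have $O(1)$ vertices and maximum degree at most $s$. It follows that an overloaded component has a neighbor in $U$, so it is bad. The bad components and $U$ together have $O(|X|)$ vertices, and by (\ref{sparse}) they span $O(|X|)$ edges. Therefore
\[
\sum_{x\in N(v)\setminus X}d(vx)\le s\,d^*(v)+O(|X|).
\]
There are $O(|X|^2)$ triangles inside $X$ by (\ref{sparse}). Every other triangle meeting $X$ has exactly two edges leaving $X$. So the number of triangles meeting $X$ is at most
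\begin{align*}
\frac s2\sum_{v\in X}d^*(v)+O(|X|^2)
&\le\frac s2\Big(\Big(\frac12+\delta\Big)n|X|-\alpha n|W|\Big)+O(|X|^2)\\
&\le s\Big(\frac14-\frac{\alpha}{2c}+O\Big(\frac\delta\alpha\Big)\Big)n|X|.
\end{align*}
By the choice of $\beta$ and $\delta$, the set $X$ is removable, a contradiction.
\end{proof}

\begin{clm}\label{indep}
One of $A$ and $B$ is an independent set.
\end{clm}

\begin{proof}[\bf Proof of Claim]
Let $\Delta_A,\Delta_B\le s$ be the maximum degrees of $G[A]$ and $G[B]$, and suppose that both are positive. Pick $v\in A$ with $\Delta_A$ inner neighbors. Let $B'$ consist of the vertices of $B$ adjacent to $v$ and to all its inner neighbors. Then $|B\setminus B'|\le(s+1)\alpha n$. Let $\ell_B\ge1$ be the largest integer such that $G[B']$ contains $s+1$ vertex-disjoint copies of $P_{\ell_B}$. We can connect $\Delta_A+1$ of these paths through the inner neighbors of $v$ to form a path in $L_v$. Defining $\ell_A$ symmetrically, we get
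\begin{equation}\label{product}
(\Delta_A+1)(\ell_B+1)\le2s+3,\qquad(\Delta_B+1)(\ell_A+1)\le2s+3.
\end{equation}
In particular, $\ell_A,\ell_B\le s$.

Let $a=\min\{\Delta_A,\ell_A-1\}$ and $b=\min\{\Delta_B,\ell_B-1\}$. By the maximality of $\ell_B$, we can make $G[B']$ $P_{\ell_B+1}$-free by deleting $O(1)$ vertices. The Erd\H os--Gallai theorem and the degree bound now give $2e(G[B])\le b|B|+O(\alpha n)$. Similarly, $2e(G[A])\le a|A|+O(\alpha n)$. There are $O(n)$ triangles inside the parts, so
\[
t(G)\le|B|\,e(G[A])+|A|\,e(G[B])+O(n)\le(a+b)\frac{n^2}{8}+O(\alpha n^2).
\]
Since $t(G)\ge f(n)$, this implies $a+b\ge s$. We also have $a,b\le s-1$, so we may assume that $a\ge b\ge1$.

By (\ref{product}), $(a+1)(b+2)\le2s+3\le2a+2b+3$, that is, $(a-1)b\le1$. Hence $b=1$, $a\in\{1,2\}$ and $s=a+1\in\{2,3\}$. Applying (\ref{product}) again, with $\ell_B\ge2$ and $\ell_A\ge s$, we find that $\Delta_A\le s-1$ and $\Delta_B=1$. Thus there are no triangles inside the parts if $s=2$, and at most $n/3$ if $s=3$. In both cases
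\[
t(G)\le\frac s2|A||B|+\frac{s-2}{3}n\le\frac s8n^2+\frac{s-2}{3}n.
\]
By (\ref{fn}) this is less than $f(n)$, a contradiction.
\end{proof}

Say $B$ is independent. By Claims \ref{typical} and \ref{empty}, the graph $H=G[A]$ is $P_k$-free and has maximum degree at most $s$. Thus $t(G)\le|B|e(H)+t(H)\le f(n)$. We have shown that (\ref{assume}) implies $t(G)=f(n)$.

We deal with removable sets by progressive induction \cite{Si}. Let $\varphi(n)=\ex(n,K_3,\hP_k)-f(n)\ge0$, and suppose that $\varphi(n)>0$ for some $n\ge n_0$. Then an extremal graph has a removable set, say of size $x$. By (\ref{fn}) we have $f(n)-f(n-x)\ge s(1/4-\beta/8)nx-O(1)$. Deleting the set therefore shows that
\[
\varphi(n-x)\ge\varphi(n)+\beta n/2.
\]
We can repeat this step until we reach some $n'<n_0$. Then $\beta n/2\le\varphi(n')\le n_0^3$. Hence $\varphi(n)=0$ for every $n>2n_0^3/\beta$, as required.
\end{proof}

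\section{Concluding remarks}\label{concl}

If an integer $m$ nearest to $n/2+(s-1)/6$ is divisible by $s+1$, then the maximum in Theorem \ref{main} equals the right-hand side of (\ref{quad}). For $s=1$ the graph $H$ is a matching, and we recover the value $\lfloor n^2/8\rfloor$ from \cite{Ge,HHM}. For general $s$ and $n$ we have not written the bounded term in (\ref{fn}) in closed form.

A \textit{wheel} is the suspension of a cycle, so a graph contains no wheel exactly when all its link graphs are forests. Gallai conjectured that such a graph has at most $n^2/8$ triangles. F\"uredi, Goemans and Kleitman \cite{FGK} gave a construction with about $n^2/7.5$ triangles and proved the upper bound $n^2/7.02+O(n)$; see also Haxell \cite{Ha} for the bound $(1+o(1))n^2/7$. We are not aware of later improvements. We cannot determine the right constant, but Lemma \ref{split} lets us narrow the gap.

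\begin{thm}\label{wheel}
If $n$ is sufficiently large, then every $n$-vertex graph without wheels has at most $n^2/7.12$ triangles.
\end{thm}

\begin{proof}[\bf Proof]
Let $G$ be such a graph, so $t(G)\le n^2$. Apply Lemma \ref{split} with a small $\varepsilon$ and $g(q)=q$, and define $h$ and $U_v$ in $G'$ as in Claim \ref{count}. Root each tree of each forest $L_v$. Whenever a vertex of $U_v$ has a parent $p\notin U_v$, mark the light edge $vp$. Then delete all marked edges, which destroys at most $2hq$ triangles. In a rooted tree, every path with at least one edge contains the parent of one of its endpoints. Thus the remaining graph has the following property.
\begin{itemize}
\item[$(*)$] No path of length at least two in $L_v$ has both endpoints in $U_v$ and all its other vertices outside $U_v$.
\end{itemize}
As the link graphs are forests, at most $2h$ triangles have two or more heavy edges. Call the other remaining triangles \textit{proper}, and let $T$ be their number. Each has exactly one heavy edge, and $t(G)\le T+5\varepsilon n^2$. It suffices to show that $T\le n^2/7.121$.

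Let $ab$ be a light edge. By $(*)$, at most one proper triangle on $ab$ has its heavy edge at $a$, and the same holds for $b$. If both triangles exist, say $aba'$ and $abb'$ with $aa'$ and $bb'$ heavy, then we call their union a \textit{diamond}. Its vertices $a,b$ are \textit{central} and $a',b'$ are \textit{outer}. The outer vertices are non-adjacent, because $K_4$ is a wheel. The edge $ab'$ lies in no other proper triangle, since that would give a cycle or a path violating $(*)$ in $L_a$. The same holds for $a'b$. So the proper triangles form $D$ diamonds and $S$ \textit{single} triangles, no two of which share a light edge, and $T=2D+S$.

For a vertex $v$, let $x_v$ and $y_v$ count the diamonds in which $v$ is central and outer, respectively. Let $z_v$ count the single triangles whose heavy edge contains $v$, and $w_v$ the other single triangles containing $v$. Then
\[
\sum_v x_v=\sum_v y_v=2D,\qquad\sum_v z_v=2S,\qquad\sum_v w_v=S.
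\]
The vertex $v$ lies in $2x_v+y_v+z_v+w_v$ proper triangles and on at least $2x_v+y_v+z_v+2w_v$ light edges.

For a heavy edge $e$, let $D_e$ and $S_e$ count the diamonds and the single triangles containing $e$. Let $N_e$ be the set of vertices joined to both ends of $e$ by light edges, so $|N_e|=D_e+S_e$. As the light edges form a triangle-free graph, the light degrees in a proper triangle with heavy edge $e$ add up to at most $n+|N_e|$. Summing over the proper triangles gives
\begin{equation}\label{w1}
\sum_v(2x_v+y_v+z_v+w_v)(2x_v+y_v+z_v+2w_v)\le Tn+\sum_e(D_e+S_e)^2.
\end{equation}

Each diamond containing $e$ has one outer vertex outside $e$. Let $R_e$ be the set of these vertices. Each is joined by a light edge to one end of $e$ and is not adjacent to the other. Hence $|R_e|=D_e$ and $R_e\cap N_e=\emptyset$. If $e,e'$ are the heavy edges of a diamond, then no light edge joins $N_e$ to $e'$, since it would create a light triangle. Thus $N_e$ is disjoint from $N_{e'}\cup R_{e'}$, and the same holds with $e$ and $e'$ exchanged. Therefore
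\[
(2D_e+S_e)+(2D_{e'}+S_{e'})\le n+|R_e\cap R_{e'}|.
\]
Let $Y$ be the sum of $|R_e\cap R_{e'}|$ over the diamonds. Then
\begin{equation}\label{w2}
\sum_e(2D_e^2+D_eS_e)\le Dn+Y.
\end{equation}

The sum $\sum_vy_v(x_v+y_v)$ counts the triples $(v,K,K')$, where $K$ and $K'$ are not necessarily distinct diamonds containing $v$, and $v$ is outer in $K$. In exactly $\sum_eD_e^2$ of them, $K$ and $K'$ have the same heavy edge at $v$. Now consider a vertex $v\in R_e\cap R_{e'}$ counted by $Y$. It is outer in a diamond $K$ containing $e$ and in a diamond $K'$ containing $e'$. Their heavy edges at $v$ are different, as $N_e\cap N_{e'}=\emptyset$. The vertex $v$ and the pair $\{K,K'\}$ determine $\{e,e'\}$, so we obtain $2Y$ further triples. Hence
\begin{equation}\label{w3}
\sum_eD_e^2+2Y\le\sum_vy_v(x_v+y_v).
\end{equation}
Each heavy edge of a diamond has one central and one outer end. Counting pairs of diamonds or single triangles with a common heavy edge in the same way, we get
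\begin{gather*}
\sum_eD_e^2\le\sum_vx_v(x_v+y_v),\qquad 2\sum_eS_e^2\le\sum_vz_v^2,\\
\sum_eD_eS_e\le\sum_vx_vz_v,\qquad\sum_eD_eS_e\le\sum_vy_vz_v.
\end{gather*}
By (\ref{w2}) and (\ref{w3}), $\sum_e(5D_e^2+2D_eS_e)\le2Dn+\sum_vy_v(x_v+y_v)$. Together with the last four inequalities, this yields
\[
7\sum_e(D_e+S_e)^2\le2Dn+\sum_v\Big((2x_v+y_v)(x_v+y_v)+8x_vz_v+4y_vz_v+\tfrac72z_v^2\Big).
\]
Substituting into (\ref{w1}), we obtain $\sum_v\Phi(x_v,y_v,z_v,w_v)\le(7T+2D)n$, where
\[
\Phi=26x^2+6y^2+\tfrac72z^2+14w^2+25xy+20xz+10yz+42xw+21yw+21zw.
\]
Comparing coefficients shows that $\Phi\ge\big(\sqrt{26}\,x+\sqrt6\,y+\sqrt{7/2}\,z+\sqrt{14}\,w\big)^2$ for non-negative arguments. Put $u=2D$, so that $T=u+S$ and $7T+2D=8u+7S$. The Cauchy--Schwarz inequality gives
\begin{align*}
(8u+7S)n^2&\ge\big((\sqrt{26}+\sqrt6)u+2\sqrt{14}\,S\big)^2\\
&\ge56.97u^2+112uS+56S^2\ge7.121(u+S)(8u+7S).
\end{align*}
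Thus $T\le n^2/7.121$.
\end{proof}

It remains open whether the construction of F\"uredi, Goemans and Kleitman is asymptotically optimal.

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and C. Shikhelman, Many $T$ copies in $H$-free graphs, \textit{J. Combin. Theory Ser. B} 121 (2016).

\bibitem{CGHZ} X. Cheng, D. Gerbner, H. Hama Karim and J. Zhou, On the Tur\'an number of the expansion of the $t$-fan, arXiv preprint, 2025.

\bibitem{EG} P. Erd\H os and T. Gallai, On maximal paths and circuits of graphs, \textit{Acta Math. Acad. Sci. Hungar.} 10 (1959).

\bibitem{ES} P. Erd\H os and A. H. Stone, On the structure of linear graphs, \textit{Bull. Amer. Math. Soc.} 52 (1946).

\bibitem{Fa} G. Fan, Long cycles and the codiameter of a graph, I, \textit{J. Combin. Theory Ser. B} 49 (1990).

\bibitem{FF} P. Frankl and Z. F\"uredi, Exact solution of some Tur\'an-type problems, \textit{J. Combin. Theory Ser. A} 45 (1987).

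\bibitem{FGK} Z. F\"uredi, M. X. Goemans and D. J. Kleitman, On the maximum number of triangles in wheel-free graphs, \textit{Combin. Probab. Comput.} 3 (1994).

\bibitem{Ge} D. Gerbner, A note on the number of triangles in graphs without the suspension of a path on four vertices, \textit{Discrete Math. Lett.} 10 (2022).

\bibitem{Ha} P. E. Haxell, A note on a conjecture of Gallai, \textit{Graphs Combin.} 11 (1995).

\bibitem{HHM} D. Hei, X. Hou and Y. Ma, The generalized Tur\'an number for $K_3$ in graphs without suspensions of a path on five vertices, arXiv preprint, 2025.

\bibitem{MM} D. Mubayi and S. Mukherjee, Triangles in graphs without bipartite suspensions, \textit{Discrete Math.} 346 (2023).

\bibitem{Mu} S. Mukherjee, Exact generalized Tur\'an number for $K_3$ versus suspension of $P_4$, \textit{Discrete Math.} 347 (2024).

\bibitem{RS} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, in: \textit{Combinatorics (Keszthely, 1976)}, North-Holland, 1978.

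\bibitem{Si} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in: \textit{Theory of Graphs (Tihany, 1966)}, Academic Press, 1968.

\bibitem{ZCGGH} X. Zhu, Y. Chen, D. Gerbner, E. Gy\H ori and H. Hama Karim, The maximum number of triangles in $F_k$-free graphs, \textit{European J. Combin.} 114 (2023).

\end{thebibliography}

\end{document}
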